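\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\def\GL{\mathop{\rm GL}\nolimits}
\def\SL{\mathop{\rm SL}\nolimits}
\def\SO{\mathop{\rm SO}\nolimits}
\def\Diff{\mathop{\rm Diff}\nolimits}
\def\Dom{\mathop{\rm Dom}\nolimits}
\def\Fr{\mathop{\rm Fr}\nolimits}
\def\Tr{\mathop{\rm Tr}\nolimits}
\def\sd{\mathop{\rm sd}\nolimits}
\def\vol{\mathop{\rm vol}\nolimits}
\def\Ac{{\cal A}}
\def\Dc{{\cal D}}
\def\Hc{{\cal H}}
\def\Lc{{\cal L}}
\def\R{\mathbb{R}}
\def\gl{\mathfrak{gl}}
\def\hf{\mathfrak{h}}
\def\Hf{\mathfrak{H}}
\def\xb{{\bf x}}
\def\Yb{{\bf Y}}
\def\ot{\otimes}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{{\bf The Godbillon-Vey Class and the Dimension of Transverse Geometry}}
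\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The spectral triple that Connes and Moscovici attach to a foliation of codimension $n$ has dimension $n(n+5)/2$, which exceeds by $n$ the dimension of the bundle of metrics on which it lives. We prove that the secondary characteristic classes force this excess. If the Godbillon-Vey class in codimension one, or a secondary class of top degree in codimension $n$, is nonzero, then no Fredholm module detecting the transverse orientation has a smaller degree of summability. For the full diffeomorphism group in dimension $n\geq 2$, no other quotient of the frame bundle does better than the bundle of metrics.
\end{abstract}

\section*{Introduction}

\noindent The holonomy pseudogroup $\Gamma$ of a foliation of codimension $n$ acts on a transversal $M$, in general without preserving a metric. Connes~\cite{C1} overcame this by lifting the action to the bundle of all metrics, $P=\Fr^+M/\SO(n)$. Hilsum and Skandalis~\cite{HS} then constructed a $K$-homology cycle for $C_c^\infty(P)\rtimes\Gamma$, and Connes and Moscovici~\cite{CM1} realized it by a hypoelliptic signature operator. The Hopf algebra $\Hc_n$ of transverse geometry arose from the computation of its index~\cite{CM2}. The dimension of this operator is
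\begin{equation}\label{dimCM}
d\,=\,\dim P+n\,=\,\frac{n(n+5)}{2}\, .
\end{equation}

\medskip

\noindent The discrepancy between $d$ and $\dim P$ is already present for $n=1$. There $P$ is a surface, and its fundamental class is the Hopf cyclic $2$-cocycle
$$
X\ot Y-Y\ot X-\delta_1Y\ot Y\, ,
$$
which appears in~\cite{CM3}, up to a factor, as the first Rankin-Cohen bracket. Yet $d=3$. The reason is the last term of the coproduct
$$
\Delta X=X\ot 1+1\ot X+\delta_1\ot Y\, .
$$
The holonomy shears the horizontal direction into the vertical one, and the hypoelliptic calculus absorbs the shear by assigning order two to $X$. This accounts for the dimension of one construction. It does not say whether another cycle, on another Hilbert space and not necessarily pseudodifferential, could do better.

\medskip

\noindent We show that the Godbillon-Vey class, which is represented in Hopf cyclic cohomology by $\delta_1$, is an obstruction. Call a Fredholm module \textit{fundamental} if it pairs nontrivially with the Bott class of each small ball of $P$. Let $\sd(P,\Gamma)$ be the infimum of the $p$ for which there is a fundamental module with all $[F,a]$ in the Schatten ideal $\Lc^p$. For a transversely oriented foliation of codimension one on a closed oriented manifold we prove
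\begin{equation}\label{gv3}
GV\neq 0\quad\Longrightarrow\quad \sd(\Fr^+M,\Gamma)=3\, .
\end{equation}
In arbitrary codimension (Theorem~\ref{main}), a nonzero secondary class of the top degree $n^2+2n$ implies
\begin{equation}\label{gvn}
\sd(\Fr^+M/H,\Gamma)=n^2+2n-\dim H
\end{equation}
for every compact connected $H\subset\GL_n^+(\R)$. For $H=\SO(n)$ this is (\ref{dimCM}). For the frame bundle, on whose crossed product $\Hc_n$ acts, it says that the least degree of summability equals the top degree of Gelfand-Fuks cohomology. The bound is sharp at the endpoint: the commutators can lie in $\Lc^{d,\infty}$, but not all of them in its separable part.

When $\Gamma$ is the group of all orientation preserving diffeomorphisms and $n\geq 2$, we also treat the other closed subgroups $H$ (Theorem~\ref{natural}). The bundle of metrics minimizes $\sd$, and $\sd=\infty$ on $M$ itself and on the bundles of volume forms and of conformal structures.

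\medskip

\noindent The upper bound in (\ref{gvn}) is the construction of~\cite{CM1}; what is new is the lower bound. Its model is Connes' theorem that $GV\neq0$ yields a finite invariant measure for the flow of weights~\cite{C1}, and the use of ergodic theory to study secondary classes follows Hurder and Katok~\cite{HK}. The obstructions to summability of Connes~\cite{C2} and Voiculescu~\cite{V} concern unbounded modules. They do not carry over to bounded ones, as the Hilbert transform on the circle shows. For bounded modules the closest result is Puschnigg's rigidity theorem for higher rank lattices~\cite{P}, which rules out finite summability altogether. Finitely summable cycles for crossed products are studied in~\cite{FGM,DGL}. In~\cite{MR} the Godbillon-Vey class is itself realized as a semifinite Chern character; here it constrains the cycles for a different class.

\medskip

\noindent The proof has two parts. A secondary class produces volume preserving flows along the leaves, whose holonomy has bounded first derivative and linearly growing second derivative. Following such a flow for a time $L$, one builds at cost $O(L)$ a Bott element supported in a box of size $L^{-2}$ horizontally and $L^{-1}$ vertically. There is room for $L^d$ such boxes, and each must carry an index.

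\tableofcontents

\section{Cells and Quantized Differentials}

Let $\Gamma$ be a group or a pseudogroup of diffeomorphisms of a manifold $P$ of dimension $m$. The crossed product $\Ac=C_c^\infty(P)\rtimes\Gamma$ is spanned by the monomials $a=U_\gamma\chi$, with $\chi\in C_c^\infty(\Dom\gamma)$. We shall use only the rules
\begin{equation}\label{rules}
f\,a=a\,(f\circ\gamma)\, ,\qquad a^*f\,a=|\chi|^2\,(f\circ\gamma)\, .
\end{equation}
A Fredholm module is a $*$-representation of $\Ac$ by bounded operators on a Hilbert space $\Hf$, with an operator $F=F^*$, $F^2=1$, such that all $[F,a]$ are compact. It is graded if $m$ is even. The representation of $C_c^\infty(P)$ extends to bounded Borel functions, and (\ref{rules}) remains valid for them. We write $1_B$ for the projection defined by a Borel set $B$.

\smallskip

\noindent Fix a smooth matrix valued function $b_\infty+G$ on $\R^m$ representing a generator of $K_m(C_0(\R^m))$. Here $b_\infty$ is constant, $G$ has compact support in the open unit ball, and the values are projections for $m$ even and unitaries for $m$ odd. A diffeomorphism $\varphi$ from an open subset of $P$ onto the unit ball gives a $K$-theory class $[b_\infty+G\circ\varphi]$. Up to sign it depends only on the connected component of $P$. The module is \textit{fundamental} if its index pairing with all these classes is nonzero.

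\begin{lemma}\label{index}
For a fundamental module, $\|[F,G\circ\varphi]\|\geq1$ for every such $\varphi$.
\end{lemma}

\begin{proof}
Let $b=b_\infty+G\circ\varphi$. If $m$ is even, the nonvanishing of the index gives a unit vector with $b\xi=\xi$ and $bF\xi=0$. Then $[F,b]\xi=F\xi$. If $m$ is odd, after possibly replacing $b$ by $b^*$ it gives a unit vector with $F\xi=\xi$ and $Fb\xi=-b\xi$. Then $[F,b]\xi=-2b\xi$.
\end{proof}

\noindent We next fix two finite families in $\Ac$. The first is a list of real functions $\xb=(x_1,\dots,x_D)$ in $C_c^\infty(P)$. The second consists of \textit{letters}, that is, monomials $U_\gamma\chi$ with $0\leq\chi\leq1$. We let $T\geq0$ be the compact operator with
\begin{equation}\label{T}
T^2=\sum_a\,[F,a]^*[F,a]\, ,
\end{equation}
where $a$ runs over the $x_j$, the letters and their adjoints. With $\mu_1\geq\mu_2\geq\cdots$ the eigenvalues of $T$, put
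$$
E(B)=\|T\,1_B\|\, ,\qquad \rho_N=\Big(\frac1N\sum_{j\leq N}\mu_j^2\Big)^{1/2} .
$$
Thus $\|[F,a]1_B\|\leq E(B)$ for each $a$ in (\ref{T}).

\smallskip

\noindent A \textit{word} $g$ of length $t\geq0$ is a sequence of letters $a_s=U_{\gamma_s}\chi_s$, $1\leq s\leq t$. We write $g_s=\gamma_s\circ\cdots\circ\gamma_1$, and also $g$ for $g_t$. For $a_g=a_t\cdots a_1$ one has
$$
a_g^*\,f\,a_g=\chi_g\cdot(f\circ g)\, ,\qquad \chi_g=\prod_s(\chi_s\circ g_{s-1})^2\, .
$$
Fix $W\in C_c^\infty(\R^D)$, $0\leq W\leq 1$, supported in the unit ball and equal to $1$ on the ball of radius $1/2$. Consider finitely many words $g^i$ of lengths $t_i$, together with affine maps $\ell_i:\R^D\to\R^m$ and $\ell'_i:\R^D\to\R^D$ whose linear parts have norm at most $R_i$. Set
\begin{equation}\label{cell}
\vartheta=\prod_i\chi_{g^i}\cdot W(\ell_i'\circ\xb\circ g^i)\, ,\qquad
\varphi=\sum_i\ell_i\circ\xb\circ g^i\, ,
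\end{equation}
and $B=\{\vartheta\neq0,\ |\varphi|<1\}$. We call $B$ a \textit{cell} if $\vartheta=1$ on $B$ and $\varphi$ maps $B$ diffeomorphically onto the unit ball.

\begin{proposition}\label{basic}
There is a constant $C$, depending only on $G$ and $W$, such that for a fundamental module every cell satisfies
\begin{equation}\label{basic1}
1\leq C\,\sum_i\Big(\sum_{s=0}^{t_i}E(g^i_sB)+R_i\,E(g^iB)\Big)\, .
\end{equation}
\end{proposition}

\begin{proof}
The function $\Psi=\vartheta\cdot G(\varphi)$ equals $G\circ\varphi$ on $B$ and vanishes elsewhere, so $\|[F,\Psi]\|\geq1$ by Lemma~\ref{index}. Since $\Psi=1_B\Psi=\Psi1_B$, one has $[F,\Psi](1-1_B)=1_B[F,\Psi](1-1_B)$. Therefore
$$
1\leq\|[F,\Psi]1_B\|+\|[F,\Psi^*]1_B\|\, .
$$
The two terms are estimated in the same way. By Fourier inversion,
$$
\Psi=\int\widehat G(\xi)\,\prod_i a_{g^i}^*\,f_{i,\xi}\,a_{g^i}\;d\xi\, ,\qquad
f_{i,\xi}=e^{\sqrt{-1}\,\xi\cdot\ell_i(\xb)}\,W(\ell_i'(\xb))\, .
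$$
The factors of the product are functions bounded by $1$, and they commute with $1_B$. By the Leibniz rule it suffices to treat one factor $a_g^*fa_g$.

Put $B_s=g_sB$. By (\ref{rules}), $a_s1_{B_{s-1}}=1_{B_s}a_s$ and $a_s^*1_{B_s}=1_{B_{s-1}}a_s^*$. Moreover $\|a_s\|\leq1$. We expand the commutator of $F$ with $a_1^*\cdots a_t^*fa_t\cdots a_1$, and in each term we move $1_B$ to the left until it meets the commutator. This gives
$$
\|[F,a_g^*fa_g]1_B\|\leq\sum_{s=1}^t\big(E(B_{s-1})+E(B_s)\big)+\|[F,f]1_{B_t}\|\, .
$$
Duhamel's formula shows that $\|[F,e^{\sqrt{-1}\,\eta\cdot\xb}]1_{B_t}\|\leq|\eta|\,E(B_t)$. Expanding $W$ as a Fourier integral, we get
$$
\|[F,f_{i,\xi}]1_{B_t}\|\leq C\,(1+|\xi|)\,R_i\,E(B_t)\, .
$$
It remains to integrate against $\|\widehat G(\xi)\|$.
\end{proof}

\noindent We shall apply (\ref{basic1}) to a randomly chosen cell.

\begin{lemma}\label{average}
Let $B_z\subset P$ be a measurable family of Borel sets, indexed by a probability space. Assume that each point of $P$ belongs to $B_z$ with probability at most $1/N$. Then $E(B_z)$ has a measurable majorant of mean at most $2\rho_N$.
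\end{lemma}

\begin{proof}
Let $e_j$ be orthonormal eigenvectors of $T$ for the $\mu_j$. Then
$$
E(B_z)^2=\|1_{B_z}T^2\,1_{B_z}\|\leq\mu_{N+1}^2+\sum_{j\leq N}\mu_j^2\,\|1_{B_z}e_j\|^2\, .
$$
By Fubini's theorem, applied to the spectral measure of $e_j$, the mean of $\|1_{B_z}e_j\|^2$ is at most $1/N$. So the right hand side has mean at most $2\rho_N^2$.
\end{proof}

\section{Secondary Classes and Transverse Shear}

From now on $\Gamma$ is a group or a pseudogroup of orientation preserving diffeomorphisms of an oriented $n$-manifold $M$. A \textit{framed $\Gamma$-foliation} consists of the following data.
\begin{itemize}
\item[$1^0$.] A closed oriented manifold $V$, a finite open cover $(V_\kappa)$, and submersions $x_\kappa$ from $V_\kappa$ to oriented coordinate domains of $M$. Near each point of $V_\kappa\cap V_\lambda$ one has $x_\lambda=\gamma\circ x_\kappa$ for some $\gamma\in\Gamma$.
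\item[$2^0$.] An $\R^n$-valued $1$-form $\omega$ on $V$ such that $dx_\kappa=Y_\kappa\,\omega$, with $Y_\kappa:V_\kappa\to\GL_n^+(\R)$.
\end{itemize}
After shrinking the cover we may assume that all this holds near the closures of the $V_\kappa$. Then finitely many $\gamma$ suffice, each used on a compact subset of its domain. A transversely oriented foliation of a closed oriented manifold gives such data for its holonomy pseudogroup, on passing to the bundle of positive orthonormal normal frames.

\smallskip

\noindent By the Frobenius theorem $d\omega=-\omega_1\wedge\omega$ for some $\gl_n$-valued $1$-form $\omega_1$. For an invariant polynomial $q$ on $\gl_n$, homogeneous of degree $n$, let
\begin{equation}\label{Theta}
\Theta=\bigwedge_{k,l}(\omega_1)^k_l\,\wedge\,q(d\omega_1+\omega_1\wedge\omega_1)\, .
\end{equation}
These closed forms represent the secondary classes of the top degree $n^2+2n$, namely the linear combinations of the $h_1\cdots h_n\,c_J$ with $|J|=n$ (see~\cite{Fu}). In this section we assume that $[\Theta]\neq0$ for some $q$. We choose a closed form $\alpha$ and a volume form $\vol$ of total mass $1$ such that
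\begin{equation}\label{w}
\Theta\wedge\alpha=w\,\vol\, ,\qquad \int_Vw\,\vol\neq0\, .
\end{equation}

\noindent The case $n=1$ shows what to expect. There $\Theta=\omega_1\wedge d\omega_1$ is the Godbillon-Vey form. The vector field $Z$ with $i_Z\vol=d\omega\wedge\alpha$ preserves the volume and is annihilated by $\omega$ and $\omega_1$. So it is tangent to the leaves, and the holonomy $g$ along its orbits has bounded derivative. On the other hand $g''/g'$ accumulates at the rate $\pm w$, whose mean is nonzero. In higher codimension we need such growth in every horizontal direction.

\medskip

\noindent Let $S$ be the space of symmetric bilinear maps $\R^n\times\R^n\to\R^n$, with the natural action $A\cdot Q$ of $\GL_n$. For $Q\in S$ we write $Q(v)=Q(v,\cdot)\in\gl_n$. The shear of a local diffeomorphism is $N_g=(Dg)^{-1}D^2g\in S$. It satisfies
\begin{equation}\label{Ncoc}
N_{g'\circ g}=N_g+(Dg)^{-1}\cdot(N_{g'}\circ g)\, .
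\end{equation}

\noindent On $V_\kappa$, dropping the index, one has $d\omega=-Y^{-1}dY\wedge\omega$. By Cartan's lemma,
$$
\omega_1=Y^{-1}\big(dY+\Xi(dx)\,Y\big)\, ,\qquad \Xi:V_\kappa\to S\, .
$$
Comparing two charts with $x_\lambda=\gamma\circ x_\kappa$ gives
\begin{equation}\label{trans}
Y_\lambda=D\gamma\;Y_\kappa\, ,\qquad
Y_\kappa^{-1}\cdot\Xi_\kappa-Y_\lambda^{-1}\cdot\Xi_\lambda=Y_\kappa^{-1}\cdot N_\gamma\, .
\end{equation}
On $\R^n\times\GL_n^+\times S$, with coordinates $(x,Y,\Xi)$, consider the coframe
$$
\theta_0=Y^{-1}dx\, ,\qquad\theta_1=Y^{-1}dY\, ,\qquad\theta_2=Y^{-1}\cdot d\Xi\, .
$$
By (\ref{trans}), its pull-backs to the various $V_\kappa$ agree modulo the components of $\theta_0=\omega$. Since a product of more than $n$ of the $dx^k$ vanishes, $\Theta$ is the pull-back of
$$
\Theta_0=\upsilon\wedge q(d\Xi\wedge dx)\, ,\qquad \upsilon=\bigwedge_{k,l}(\theta_1)^k_l\, .
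$$
This form has constant coefficients in the coframe. It is the product of all the components of $\theta_0$ and $\theta_1$ with a form of degree $n$ in $\theta_2$.

\begin{lemma}\label{flows}
To each $\xi\in\gl_n\oplus S$ there corresponds a volume preserving vector field $Z_\xi$ on $V$, tangent to the leaves, with the following properties.
\begin{itemize}
\item[$1^0$.] $\theta_1(Z_X)=w\,X$ for $X\in\gl_n$, and $\theta_1(Z_Q)=0$ for $Q\in S$.
\item[$2^0$.] If $(Q_\beta)$ is a basis of $S$ and $\theta_2=\sum\theta_2^\beta\,Q_\beta$, then $\sum_\beta\theta_2^\beta(Z_{Q_\beta})=n\,w$.
\end{itemize}
\end{lemma}

\begin{proof}
Regard $\xi$ as the vector field on $\R^n\times\GL_n^+\times S$ with $\theta_0(\xi)=0$ and $(\theta_1,\theta_2)(\xi)=\xi$. The form $i_\xi\Theta_0$ has constant coefficients in the coframe and contains all the components of $\theta_0$. Hence its pull-backs glue to a form $\Theta_\xi$ on $V$.

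This form is closed. For $\xi=X$ we have $i_\xi\Theta_0=i_X\upsilon\wedge q(d\Xi\wedge dx)$, and $i_X\upsilon$ is closed because $\GL_n$ is unimodular. For $\xi=Q$ it is the product of $\upsilon$ with a form in $dx$ and $d\Xi$ whose coefficients depend on $Y$ alone.

Define $Z_\xi$ by $i_{Z_\xi}\vol=\Theta_\xi\wedge\alpha$. It preserves the volume, and for any $1$-form $\theta$,
$$
\theta(Z_\xi)\vol=\theta\wedge\Theta_\xi\wedge\alpha\, .
$$
If $\theta$ is a component of $\theta_0$ or $\theta_1$, then $\theta\wedge\Theta_0=0$, whence $\theta\wedge i_\xi\Theta_0=\theta(\xi)\,\Theta_0$. This proves the tangency and $1^0$. Statement $2^0$ follows from $\sum\theta_2^\beta\wedge i_{Q_\beta}\Theta_0=n\,\Theta_0$.
\end{proof}

\noindent We retain finitely many of these fields: the $Z_\beta=Z_{Q_\beta}$, and the $Z_X$ for $X$ an off-diagonal elementary matrix. Rescale $\alpha$ so that, for each $z\in V$, their orbits through $z$ for times in $[-1,1]$ all lie in one chart $V_{\kappa(z)}$. We choose $\kappa(z)$ measurably, and write $x(z)$, $Y(z)$, $\Xi(z)$ for the values in that chart.

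A \textit{step} is the flow of one of these fields for a rational time in $[-1,1]$. A \textit{path} $\sigma$ is a finite sequence of steps; it acts on $V$ preserving the volume. A step from $z$ to $z'$ determines an element of $\Gamma$, namely the transition from $\kappa(z)$ to $\kappa(z')$ at $z'$, taken from our finite set. Composing these we obtain the holonomy $g=g(\sigma,z)$, which sends $x(z)$ to $x(\sigma z)$. Set
$$
h(\sigma,z)=Y(z)^{-1}\,Dg(x(z))^{-1}\,Y(\sigma z)\, ,\qquad
{\sf n}(\sigma,z)=Y(z)^{-1}\cdot N_g(x(z))\, .
$$
By the chain rule and (\ref{Ncoc}),
\begin{equation}\label{coc}
\begin{split}
h(\sigma'\sigma,z)&=h(\sigma,z)\,h(\sigma',\sigma z)\, ,\\
{\sf n}(\sigma'\sigma,z)&={\sf n}(\sigma,z)+h(\sigma,z)\cdot{\sf n}(\sigma',\sigma z)\, .
\end{split}
\end{equation}

\noindent By Lemma~\ref{flows}, a step $\phi_X^t$ along $Z_X$ has
\begin{equation}\label{hX}
h(\phi_X^t,z)=\exp\big(\tau_t(z)X\big)\, ,\qquad\tau_t(z)=\int_0^tw(\phi_X^sz)\,ds\, .
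\end{equation}
Along $Z_\beta$ the matrix $Y$ is constant in each chart, so $h=1$. For the path $\phi_\beta^L$ made of $L$ unit steps along $Z_\beta$, the identities (\ref{trans}) telescope to
\begin{equation}\label{tele}
{\sf n}(\phi_\beta^L,z)=(Y^{-1}\cdot\Xi)(z)-(Y^{-1}\cdot\Xi)(\phi_\beta^Lz)+\int_0^L\theta_2(Z_\beta)(\phi_\beta^sz)\,ds\, .
\end{equation}
By Birkhoff's theorem $L^{-1}{\sf n}(\phi_\beta^L,z)$ converges almost everywhere to the time average $\Delta_\beta(z)$ of $\theta_2(Z_\beta)$. Then (\ref{coc}) gives, for every path $\sigma$,
\begin{equation}\label{drift}
\lim_{L\to\infty}\frac1L\,{\sf n}(\phi_\beta^L\sigma,z)=h(\sigma,z)\cdot\Delta_\beta(\sigma z)\, .
\end{equation}
Let $\Dc(z)\subset S$ be the span of these countably many limits. It is defined almost everywhere, and since paths can be reversed,
\begin{equation}\label{equiv}
\Dc(z)=h(\sigma,z)\cdot\Dc(\sigma z)\, .
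\end{equation}

\noindent We recall that for $n\geq2$ the space $S$ is the sum of two inequivalent irreducible $\SL_n(\R)$-modules. In terms of quadratic vector fields, these are the fields of divergence zero and the multiples of the Euler field by linear forms. So $S$ has only finitely many invariant subspaces, as it does for $n=1$.

\begin{proposition}\label{shear}
There is a nonzero $\SL_n(\R)$-invariant subspace $\Dc_0\subset S$ such that $\Dc(z)=\Dc_0$ on a set of positive volume.
\end{proposition}

\begin{proof}
Let $\eta$ be the image of the signed measure $w\vol$ under the map $\Dc$ from $V$ to the Grassmannian of all subspaces of $S$. Let $X$ be an off-diagonal elementary matrix and $f$ a smooth function on the Grassmannian. By (\ref{hX}), (\ref{equiv}) and the invariance of the volume,
$$
\int_Vf(\Dc(z))\vol=\int_Vf\big(\exp(-\tau_t(z)X)\cdot\Dc(z)\big)\vol
$$
for rational $t\in[-1,1]$. Differentiating at $t=0$ gives $\int Xf\,d\eta=0$ for all $f$. Hence $\eta$, and therefore $|\eta|$, is invariant under $\exp(\R X)$.

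We now use the argument of Furstenberg's proof of the Borel density theorem~\cite{Fur}. The orbits of $\exp(sX)$ are polynomial in Pl\"ucker coordinates, so each of them converges to a fixed point as $s\to\infty$. By Poincar\'e recurrence, $|\eta|$ is carried by the fixed points. The matrices $X$ generate $\mathfrak{sl}_n$, so $\eta$ is carried by the finitely many invariant subspaces.

It remains to show that $\eta$ is not concentrated on the zero subspace. The set $O=\{\Dc=0\}$ is invariant under all steps. So for any continuous function $u$ the integral $\int_Ou\circ\phi_\beta^s\vol$ is constant for rational $s$, hence for all $s$. As $\Delta_\beta=0$ on $O$, we get
$$
\int_O\theta_2(Z_\beta)\vol=\int_O\Delta_\beta\vol=0\, .
$$
By Lemma~\ref{flows}, $\int_Ow\vol=0$. Thus the nonzero subspaces have total $\eta$-mass $\int_Vw\vol$, which is not zero.
\end{proof}

\begin{lemma}\label{diag}
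For every $v\neq0$ in $\R^n$ there is $Q\in\Dc_0$ such that $Q(v)$ is nonzero and diagonalizable over $\R$.
\end{lemma}

\begin{proof}
This is clear for $n=1$. For $n\geq2$ we may take $v=e_1$. The space $\Dc_0$ contains the second derivative of one of the fields $x^1\sum x^k\partial_k$ and $(x^1)^2\partial_1-2x^1x^2\partial_2$. The corresponding matrices $Q(e_1)$ are ${\rm diag}(2,1,\dots,1)$ and ${\rm diag}(2,-2,0,\dots,0)$.
\end{proof}

\section{The Dimension Theorem}

Let $H\subset\GL_n^+(\R)$ be a closed subgroup with Lie algebra $\hf$, and put
$$
P=\Fr^+M/H\, ,\qquad \Yb=\GL_n^+(\R)/H\, ,\qquad d=2n+\dim\Yb=n^2+2n-\dim H\, .
$$
Over a coordinate domain, $P$ is a product with fiber $\Yb$, and $\Gamma$ acts by
$$
\gamma(x,y)=(\gamma(x),D\gamma(x)\,y)\, .
$$
For $A\in\gl_n$ we denote by $A\,y\in T_y\Yb$ the infinitesimal action. It vanishes only if $A$ is conjugate to an element of $\hf$. We denote by $\Lc^{d,\infty}$ the ideal of operators with $\mu_j=O(j^{-1/d})$, and by $\Lc_0^{d,\infty}$ the ideal defined by $\mu_j=o(j^{-1/d})$.

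\begin{theorem}\label{main}
Assume that a secondary class of degree $n^2+2n$ is nonzero for some framed $\Gamma$-foliation.
\begin{itemize}
\item[$1^0$.] Suppose that $\hf$ contains no nonzero matrix diagonalizable over $\R$. Then there is a finite subset of $\Ac=C_c^\infty(P)\rtimes\Gamma$ such that, for every fundamental module, the operator $T$ of (\ref{T}) satisfies
\begin{equation}\label{lower}
\liminf_{N\to\infty}\,N^{1/d}\rho_N>0\, .
\end{equation}
In particular some $[F,a]$ is not in $\Lc_0^{d,\infty}$, and hence not in $\Lc^d$.
\item[$2^0$.] If $H$ is compact and connected, there is a fundamental module with all $[F,a]$ in $\Lc^{d,\infty}$. Therefore $\sd(P,\Gamma)=d$.
\end{itemize}
\end{theorem}

\begin{proof}
The module required in $2^0$ is that of~\cite{CM1}, and is recalled in the Appendix. A compact group satisfies the hypothesis of $1^0$, so it remains to prove $1^0$. Throughout, $L$ is a large integer, and the positive constants $C,c,c_1,c_2$ are independent of $L$ and of the points $z$, $y_0$ chosen below.

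\medskip

\noindent \textit{The words.} By Proposition~\ref{shear} there are paths $\sigma_1,\dots,\sigma_k$, indices $\beta_1,\dots,\beta_k$ and a set $V'$ of positive volume such that, for $z\in V'$, the $k$ limits (\ref{drift}) for the pairs $(\sigma_i,\beta_i)$ span $\Dc_0$. Let $g^i$ be the holonomy of the path $\phi_{\beta_i}^L\sigma_i$ at $z$. It has length $L+O(1)$. Let $g^0$ be the empty word.

Fix a compact coordinate ball $\Yb_0\subset\Yb$. The space $\Dc_0$ is invariant under $Y(z)$. So Lemma~\ref{diag} and the hypothesis on $\hf$ show that, for $v\neq0$ and $y_0\in\Yb_0$, one of the vectors
$$
\lim_{L\to\infty}L^{-1}N_{g^i}(x(z))(v)\;y_0
$$
is nonzero. We use compactness in $(v/|v|,y_0)$ and Egorov's theorem to shrink $V'$, keeping its volume positive, so that for large $L$
\begin{equation}\label{big}
\max_i\,|N_{g^i}(x(z))(v)\;y_0|\geq c\,L\,|v|\, ,\qquad z\in V',\ y_0\in\Yb_0\, .
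\end{equation}

\noindent Let $g_s$ be any initial segment of one of the $g^i$, and let $z_s$ be the corresponding point of the path. Only boundedly many steps have $h\neq1$. Hence the matrices
$$
Dg_s(x(z))=Y(z_s)\,h^{-1}\,Y(z)^{-1}
$$
and their inverses are bounded. Put $p_0=(x(z),y_0)$. All the points
$$
g_s(p_0)=(x(z_s),y_s)\, ,\qquad y_s=Dg_s(x(z))\,y_0\, ,
$$
then lie in a fixed compact set $K\subset P$.

As letters we take the finitely many transitions $\gamma$, with cutoffs equal to $1$ on a neighborhood of the closure of the set of points of $K$ where they are used. For $\xb$ we take a function $x_1\in C_c^\infty(P)$ equal to $1$ near $K$, followed by functions that embed a neighborhood of its support. Then, for $p\in K$, any point $p'$ with $|\xb(p')-\xb(p)|\leq1/2$ is at distance at most $C|\xb(p')-\xb(p)|$ from $p$. These choices fix $T$, independently of $L$.

\medskip

\noindent \textit{Distortion.} Consider the rescaled maps
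$$
\widehat g_s(u)=L\,\big(g_s(x(z)+u/L)-x(z_s)\big)\, .
$$
Conjugate each transition in $g_s$ by the bounded matrices $Dg_r(x(z))$, $r\leq s$, and rescale it by $L$. It becomes a map which fixes $0$ and is $O(1/L)$-close to the identity in $C^3$ on the unit ball. There are $O(L)$ of these maps. By the discrete Gronwall inequality, the $\widehat g_s$ are defined on a ball $|u|\leq c$ and are bounded there in $C^3$.

Near $p_0$ we use the coordinates $u=(u',u'')=(L(x-x(z)),\,y-y_0)$. In these,
\begin{equation}\label{resc}
g_s(p)=\big(x(z_s)+L^{-1}\widehat g_s(u')\,,\ D\widehat g_s(u')\,y\big)\, .
\end{equation}
Therefore the map
$$
\Phi(u)=\big(\xb(g^ip)-\xb(g^ip_0)\big)_{0\leq i\leq k}
$$
is bounded in $C^2$ on a ball $|u|\leq c$. The differential of $g^i(p)$ at $u=0$ has vertical component
$$
Dg^i(x(z))\,\big(u''+L^{-1}N_{g^i}(x(z))(u')\,y_0\big)\, .
$$
For $i=0$ this is $u''$. Together with (\ref{big}), we get $|D\Phi(0)\,u|\geq c\,|u|$.

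Let $\psi$ be the composite of $\Phi$ with the orthogonal projection onto the image of $D\Phi(0)$, which we identify isometrically with $\R^m$, $m=\dim P$. By the inverse function theorem, on some ball $|u|\leq c_1$ the map $\psi$ is a diffeomorphism onto its image, $|\psi(u)|\geq c|u|$, and the image contains a ball of fixed radius around $0$.

\medskip

\noindent \textit{The cell.} In (\ref{cell}) we take
$$
\varphi=R_0\,L\,\psi\, ,\qquad \ell_0'(\xb)=c_2^{-1}L\,(\xb-\xb(p_0))\, ,\qquad \ell_i'=0\quad(i\geq1)\, .
$$
The constant $c_2$ is so small that $\vartheta\neq0$ implies $|u|\leq c_1$. In that ball, $|\varphi|<1$ implies $|u|\leq C/(R_0L)$. We fix $R_0$ so large that $W(\ell_0'(\xb))=1$ at all such points. By (\ref{resc}), the images of these points under $g_s$ lie in the box
\begin{equation}\label{box}
B_s=\{\,|x-x(z_s)|\leq CL^{-2},\ {\rm dist}(y,y_s)\leq CL^{-1}\}\, .
\end{equation}
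So for large $L$ all the cutoffs equal $1$ along their orbits. We have thus obtained a cell $B$, with $t_i$ and $R_i$ at most $CL$, and with $g_sB\subset B_s$.

\medskip

\noindent \textit{Averaging.} Choose $z\in V'$ and $y_0\in\Yb_0$ independently and uniformly, and fix a point $(x,y)\in P$. For given $i$ and $s$, the point $z_s$ is the image of $z$ under a fixed volume preserving map. Since the $x_\kappa$ are submersions, the first condition in (\ref{box}) holds with probability at most $CL^{-2n}$. Given $z$, the point $y_s$ is the image of $y_0$ under a matrix from a fixed compact subset of $\GL_n^+(\R)$. So the second condition holds with conditional probability at most $CL^{-\dim\Yb}$.

Hence each point of $P$ belongs to $B_s$ with probability at most $CL^{-d}$. We take means in (\ref{basic1}) and apply Lemma~\ref{average}. The coefficients in (\ref{basic1}) add up to $O(L)$, so
$$
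1\leq C\,L\,\rho_N\, ,\qquad N=\lfloor c\,L^d\rfloor\, .
$$
As $\rho_N$ is nonincreasing, (\ref{lower}) follows.

Finally, $\hf$ contains no nonzero symmetric matrix, so
\begin{equation}\label{dmin}
\dim H\leq\frac{n(n-1)}2\, ,\qquad d\geq\frac{n(n+5)}{2}>2\, .
\end{equation}
If all the commutators in (\ref{T}) were in $\Lc_0^{d,\infty}$, so would be $T$. Since $d>2$ this would give $\rho_N=o(N^{-1/d})$, contrary to (\ref{lower}).
\end{proof}

\noindent For $n=1$, $H=\{1\}$ and $\Gamma$ a holonomy pseudogroup, the theorem is (\ref{gv3}). It also shows that the quantized volume of an optimal cycle cannot vanish.

\begin{corollary}\label{dix}
In the situation of Theorem~\ref{main}, $1^0$, consider a fundamental module with all $[F,a]$ in $\Lc^{d,\infty}$. Then the $\mu_j$ are bounded above and below by positive multiples of $j^{-1/d}$, and every Dixmier trace of $T^d$ is positive.
\end{corollary}

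\begin{proof}
The upper bound is the hypothesis. With (\ref{lower}) it gives, for $0<\varepsilon<1$ and large $N$,
$$
c\,N^{1-2/d}\leq N\rho_N^2\leq C\,(\varepsilon N)^{1-2/d}+N\mu_{\lceil\varepsilon N\rceil}^2\, .
$$
Choosing $\varepsilon$ small yields the lower bound.
\end{proof}

\section{Natural Bundles}

We now let $\Gamma$ be any group of orientation preserving diffeomorphisms of $M$ which contains the identity component of $\Diff_c(M)$. The hypothesis of Theorem~\ref{main} is then supplied by a classical example.

\begin{lemma}\label{proj}
There is a framed $\Gamma$-foliation with $[\Theta]\neq0$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be a cocompact lattice in $\SL_{n+1}(\R)$ (see~\cite{Bo}), and $V=\Lambda\backslash\SL_{n+1}(\R)$. Denote by $(\varpi^k_l)_{0\leq k,l\leq n}$ the Maurer-Cartan form. The forms $\omega^k=\varpi^k_0$, $1\leq k\leq n$, define a framed foliation of codimension $n$. The structure equations give
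$$
(\omega_1)^k_l=\varpi^k_l-\delta^k_l\,\varpi^0_0\, ,\qquad
d\,\Tr\omega_1=(n+1)\sum_{k\geq 1}\varpi^0_k\wedge\varpi^k_0\, .
$$
Thus for $q(A)=(\Tr A)^n$ the form $\Theta$ is a volume form on $V$. Take the local submersions with values in a coordinate ball of $M$, and with $\det Y_\kappa>0$. Each germ of a transition preserves the orientation, so it is the germ of a compactly supported diffeomorphism isotopic to the identity.
\end{proof}

\begin{theorem}\label{natural}
Let $n\geq2$, and let $H\subset\GL_n^+(\R)$ be a closed subgroup.
\begin{itemize}
\item[$1^0$.] If $\hf$ contains a nonzero matrix diagonalizable over $\R$, then $\Fr^+M/H$ carries no finitely summable fundamental module.
\item[$2^0$.] In all cases $\sd(\Fr^+M/H,\Gamma)\geq n(n+5)/2$, and equality holds for $H=\SO(n)$.
\end{itemize}
\end{theorem}

\begin{proof}
Statement $2^0$ follows from $1^0$, Lemma~\ref{proj}, Theorem~\ref{main} and (\ref{dmin}). We prove $1^0$.

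Let $X\in\hf$ be nonzero and diagonalizable, and let $\mathfrak m$ be an ${\rm ad}\,X$-invariant complement of $\hf$ in $\gl_n$. We can arrange that $X$ has a negative eigenvalue on $\R^n$ and the eigenvalue $0$ on $\R^n\oplus\mathfrak m$. Indeed, if $0$ occurs on $\mathfrak m$, it suffices to choose the sign of $X$. If it does not, then $\hf$ contains the centralizer of $X$, and hence an idempotent $e$ of rank one. As $n\geq2$, we can then replace $X$ by $-e$. After scaling $X$, the matrix $A=\exp X\in H$ has an eigenvector $v$ with eigenvalue $1/4$.

The group $\Gamma$ contains elements $\gamma_0$, $\gamma_1$ given near the origin of a chart by $x\mapsto Ax$ and $x\mapsto Ax+\varepsilon v$. In the coordinates $(x,\zeta)\mapsto(x,\exp(\zeta)H)$, $\zeta\in\mathfrak m$, they act on $P$ by affine maps with linear part $A\oplus{\rm Ad}\,A$. We diagonalize this matrix, take $\varepsilon$ small and rescale. We get coordinates $p_1,\dots,p_m$ in which
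$$
\gamma_0(p)=(r_1p_1,\dots,r_mp_m)\, ,\qquad\gamma_1(p)=\gamma_0(p)+(1,0,\dots,0)
$$
on the cube $|p|_\infty\leq5$, with $r_j>0$, $r_1=1/4$ and $r_2=1$. Our letters are $\gamma_0$ and $\gamma_1$, with a cutoff supported in this cube and equal to $1$ for $|p|_\infty\leq 4$. We take for $\xb$ an extension of the coordinates $p_j$ from the cube and its two images.

Let $g=\gamma_{\epsilon_t}\circ\cdots\circ\gamma_{\epsilon_1}$ be a word of length $t\geq1$, let $b\in[-1,1]$, and let $R\geq1$ be an integer. Put
$$
\varphi_2=R\,(p_2\circ g-b)\, ,\qquad \varphi_j=p_j\circ g\quad\text{if } r_j>1\, ,\qquad\varphi_j=p_j\quad\text{otherwise},
$$
and take $\ell_i'=0$, so that $\vartheta=\chi_g$. Where $\chi_g\neq0$, the map $\varphi$ is the restriction of an affine isomorphism. The orbit of any point at which this affine map has norm less than $1$ stays in $|p|_\infty\leq3$. So we have a cell $B$, and (\ref{basic1}) reads
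$$
1\leq C\,\Big(\sum_{s=0}^tE(g_sB)+R\,E(gB)\Big)\, .
$$

\noindent Choose $b$ and the $\epsilon_s$ independently and uniformly. On $g_sB$ one has $|p_2-b|<1/R$, so a given point lies in $g_sB$ with probability at most $1/R$. On $gB$ one has
$$
\Big|\,p_1-\sum_s4^{s-t}\epsilon_s\Big|<4^{-t}\, .
$$
These intervals are disjoint for distinct words, since their centers are at least $\frac83\,4^{-t}$ apart. So a given point lies in $gB$ with probability at most $2^{-t}$. Lemma~\ref{average} gives
$$
1\leq C\,\big((t+1)\,\rho_R+R\,\rho_{2^t}\big)\, .
$$
If $T\in\Lc^p$ with $p\geq2$, then $\rho_N\leq CN^{-1/p}$. For $R=\lfloor2^{t/(2p)}\rfloor$ the right hand side tends to $0$ as $t\to\infty$, a contradiction.
\end{proof}

\noindent Statement $1^0$ applies to $H=\GL_n^+(\R)$, that is, to $M$ itself. By~\cite[Prop.~3.2]{CM4}, the phase of a finitely summable Lipschitz-regular twisted spectral triple is a finitely summable Fredholm module. So for $M$ closed and $n\geq2$, no such triple over $C^\infty(M)\rtimes\Gamma$ is fundamental. For $n=1$ there is one, constructed in~\cite{CM4}.

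\begin{remark}
Some hypothesis on the holonomy is needed in Theorem~\ref{main}. If $\Gamma$ preserves a linear connection, then $\Fr^+M$ has an invariant Riemannian metric, and $\sd\leq n^2+n$. Thus in codimension one an affine structure removes the extra dimension. A projective structure, which is the setting of the Rankin-Cohen deformations of~\cite{CM3}, does not: the foliation of Lemma~\ref{proj} is transversely projective, and for $n=1$ its frame bundle is the transverse space of the horocycle flow, where $\sd=3$. We do not claim that the nonvanishing of a secondary class is necessary for (\ref{gvn}). For the noncompact groups $H$ covered by Theorem~\ref{main}, $1^0$, we have proved only a lower bound.
\end{remark}

\section{Appendix: The Hypoelliptic Module}

We recall from~\cite{CM1} the module used in Theorem~\ref{main}, $2^0$, and put it in the form $F^2=1$ without loss of summability.

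\smallskip

\noindent After a conjugation, $H\subset\SO(n)$. The vertical bundle ${\cal V}$ of $P\to M$ carries the metric given by an invariant metric on $\Yb$. The quotient ${\cal N}=TP/{\cal V}$ carries a tautological metric. These metrics and the orientation of $P$ are $\Gamma$-invariant. Let ${\cal E}={\cal V}^*\oplus{\cal N}^*$ act by Clifford multiplication on $\Lambda{\cal E}\ot\mathbb C$. For $m$ even we grade this bundle by the Clifford volume element, and for $m$ odd we restrict to one of the eigenbundles of that element. The algebra $\Ac$ acts on the space $\Hf$ of $L^2$ sections.

We use the following facts from~\cite[Part I]{CM1}, which rest on the calculus of Beals and Greiner~\cite{BG}.
\begin{itemize}
\item[$1^0$.] There is a pseudodifferential calculus on $P$ whose principal symbols are functions on ${\cal E}\setminus0$, homogeneous for the dilations $(\xi_v,\xi_n)\mapsto(t\xi_v,t^2\xi_n)$. The principal symbol is multiplicative, and natural under diffeomorphisms preserving ${\cal V}$.
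\item[$2^0$.] Compactly supported operators of order $0$ are bounded. Those of order $-1$ belong to $\Lc^{d,\infty}$, where $d={\rm rank}\,{\cal V}+2\,{\rm rank}\,{\cal N}$.
\end{itemize}

\noindent Let $\varsigma(\xi)$ be Clifford multiplication by the unit vector on the dilation orbit of $\xi$. This symbol has order $0$, is $\Gamma$-invariant, and satisfies $\varsigma=\varsigma^*$, $\varsigma^2=1$. Choose a locally finite partition $\sum\chi_i^2=1$ with $\chi_i\in C_c^\infty(P)$. Choose compactly supported self-adjoint operators $F_i$ of order $0$, odd in the graded case, with symbol $\varsigma$ near the support of $\chi_i$. Then
$$
F_0=\sum_i\chi_i\,\sin\Big(\frac\pi2F_i\Big)\,\chi_i
$$
is self-adjoint, of norm at most $1$. The function $\sin(\pi t/2)-t$ is divisible by $1-t^2$, so each term differs from $\chi_iF_i\chi_i$ by an element of $\Lc^{d,\infty}$. The symbol calculus now shows that $[F_0,a]$ and $a(1-F_0^2)$ belong to $\Lc^{d,\infty}$ for all $a\in\Ac$.

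Let $\Ac$ act on $\Hf\oplus\Hf$ by $a\oplus0$, with the opposite grading on the second summand, and put
$$
F=\begin{pmatrix}\sin(\pi F_0/2)&\cos(\pi F_0/2)\\ \cos(\pi F_0/2)&-\sin(\pi F_0/2)\end{pmatrix} .
$$
Then $F=F^*$ and $F^2=1$. Duhamel's formula, and the divisibility of $\cos(\pi t/2)$ by $1-t^2$, give $[F,a]\in\Lc^{d,\infty}$. The $K$-homology class is that of $F_0$.

Over a small ball of $P$ one can deform the metrics to constant ones, and then, through Fourier multipliers, the weights $(1,2)$ to $(1,1)$. The restricted class is therefore that of the signature operator. Its pairing with the Bott class is $\pm2^{\lfloor m/2\rfloor}$, so the module is fundamental.

\end{document}
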